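\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

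\begin{document}

\title[The order of vanishing permitted by centered moments]{On the order of vanishing permitted by the moments of one-level densities in orthogonal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centered moments of the one-level density are the main tool for bounding, under GRH, how often the $L$-functions in a family vanish to order at least $r$ at the central point. We determine the best decay in $r$ that this information can give. Suppose that the moments of every order agree with those of $\SO(\mathrm{even})$ or $\SO(\mathrm{odd})$ whenever the total Fourier support is less than $\sigma$. Then the largest possible probability of a zero of order at least $r$ is $r^{-(\sigma/2+o(1))r}$. The main step is the construction of a real point process that has exactly the random matrix moments and attains this rate. As an application, under GRH the proportion of newforms of large prime level with order of vanishing at least $r$ is at most $r^{-(1+o(1))r}$. No use of the moments of total support less than $2$ can improve the exponent.
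\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical Perspectives}

Katz and Sarnak \cite{KS} predicted that the low-lying zeros in a family of $L$-functions are distributed like the eigenvalues near $1$ in a classical compact group. For holomorphic newforms, their conjecture implies that almost every $L$-function vanishes at the center to the least order allowed by its sign.

The conjecture is known only for test functions of restricted Fourier support. For newforms of prime level, and under the Generalized Riemann Hypothesis (GRH), Iwaniec--Luo--Sarnak \cite{ILS} computed the one-level density for support in $(-2,2)$. Hughes--Miller \cite{HM} computed its $n$th centered moment for support in $(-\frac1{n-1},\frac1{n-1})$, and Cohen et al.\ \cite{C+} reached $(-\frac2n,\frac2n)$. With an additional average over the level, Chandee--Lee--Li \cite{CLL} reached $(-\frac4n,\frac4n)$.

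A principal use of these theorems is to bound the proportion of forms that vanish to order at least $r$. Successive records were obtained in \cite{HM,LM,C+,DM} by changing the order of the moment and the test function. Polynomial tail bounds for the number of zeros in a fixed window are given in \cite{CHKMP}. Earlier, Heath-Brown--Michel \cite{HBM} proved exponential decay in $r$ unconditionally, and Heath-Brown \cite{HB} used high moments under GRH to obtain a bound of the shape $r^{-cr}$ for elliptic curves.

Each of the moment bounds uses a small part of what is known. One could combine moments of all orders and test functions at all scales. One could also use the fact that zeros form a positive measure with integer masses. We find the best rate of decay in $r$ that any such argument can reach.

The closest earlier work on the limitations of these statistics is that of Lagarias--Rodgers \cite{LR1,LR2}. They introduced band-limited mimicry and constructed lattice-valued processes that mimic the sine process. Our extremal problem also resembles the problem of finding the largest probability that $k$-wise independent bits all equal $1$; see \cite{PYY}.

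We do not enlarge the support in the density theorems, and we do not prove that almost all central values of even forms are non-zero. Our result settles only the narrower question above.

\subsection{Number theory setup}

Fix an even weight $k\ge2$. For a prime $q$, let $H_k^\pm(q)$ be the set of newforms of weight $k$, level $q$, trivial character and root number $\pm1$. Write the non-trivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$, and put $\tilde\gamma_f=\gamma_f\log(k^2q)/2\pi$. Let $\mathcal S_{ec}$ be the space of even Schwartz functions with compactly supported Fourier transform. The one-level density is
\[
D(f;\phi)=\sum_{\gamma_f}\phi(\tilde\gamma_f)\qquad(\phi\in\mathcal S_{ec}).
\]

\subsection{Random matrix theory setup}

Fix a sign. Put $\kappa=0$ for the sign $+$ and $\kappa=1$ for the sign $-$. A \emph{symmetric point process} of this sign is a random locally finite measure on $\R$ of the form
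\[
\Xi=\kappa\delta_0+\sum_j(\delta_{x_j}+\delta_{-x_j}),\qquad x_j\ge0.
\]
The $x_j$ may coincide and may equal $0$. We write $\Xi(\phi)=\int\phi\,d\Xi$.

The Katz--Sarnak process $\Xi^\pm$ is the one in which the $x_j$ are determinantal on $[0,\infty)$ with kernel
\[
\frac{\sin\pi(x-y)}{\pi(x-y)}\pm\frac{\sin\pi(x+y)}{\pi(x+y)}.
\]
It is the scaling limit of the eigenangles of $\SO(2M+\kappa)$, and the moments of the linear statistics converge \cite{KS}.

\begin{defn}
Let $\sigma>0$. A symmetric point process $\Xi$ of sign $\pm$ is \emph{$\sigma$-admissible} if
\begin{equation}\label{eq:adm}
\E\prod_{i=1}^n\Xi(\phi_i)=\E\prod_{i=1}^n\Xi^\pm(\phi_i)
\end{equation}
for every $n\ge1$ and all $\phi_i\in\mathcal S_{ec}$ with $\supp\wh\phi_i\subset[-\sigma_i,\sigma_i]$ and $\sigma_1+\dots+\sigma_n<\sigma$.
\end{defn}

The range $(-\frac2n,\frac2n)$ of \cite{C+} corresponds to $\sigma=2$.

\subsection{Main Results}

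\begin{thm}\label{thm:main}
Fix a sign, $\sigma>0$ and $\alpha\ge0$. As $r\to\infty$,
\[
\sup_{\Xi\ \sigma\text{\rm-admissible}}\PP\big(\Xi([-\alpha,\alpha])\ge r\big)=r^{-(\sigma/2+o(1))r}.
\]
\end{thm}

The case $\alpha=0$ concerns the order of vanishing. Theorem \ref{thm:main} combines the following two results. The first is a short argument with high moments, in the manner of \cite{HB,HM}.

\begin{thm}\label{thm:upper}
Uniformly over $\sigma$-admissible $\Xi$, we have $\PP(\Xi([-\alpha,\alpha])\ge r)\le r^{-(\sigma/2+o(1))r}$. Only the cases $\phi_1=\dots=\phi_n$ of \eqref{eq:adm} are needed.
\end{thm}

The second is the main content of the paper.

\begin{thm}\label{thm:lower}
For either sign and every $\sigma>0$, there is a $\sigma$-admissible process $\Xi$ with
\[
\PP\big(\Xi(\{0\})\ge r\big)\ge r^{-(\sigma/2+o(1))r}\qquad(r\to\infty).
\]
\end{thm}

\subsection{Applications}

\begin{cor}\label{cor:forms}
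Assume GRH for Dirichlet $L$-functions and for the newforms of weight $k$ whose level is $1$ or prime. For fixed $\alpha\ge0$, as $r\to\infty$,
\[
\limsup_{\substack{q\to\infty\\ q\ \mathrm{prime}}}
\frac{\#\{f\in H_k^\pm(q):\ L(s,f)\text{ has at least $r$ zeros with }|\tilde\gamma_f|\le\alpha\}}{|H_k^\pm(q)|}\le r^{-(1+o(1))r}.
\]
Zeros are counted with multiplicity.
\end{cor}

By Theorem \ref{thm:lower}, a better exponent cannot be deduced from the reality and symmetry of the zeros together with all moments of total support less than $2$. The theorem also applies to every future extension of the support. For no finite $\sigma$ does this information imply that, for some fixed $r$, almost all forms have order of vanishing less than $r$.

\subsection{Proof sketch and structure of the paper}

By duality, Theorem \ref{thm:lower} reduces to an inequality on $\SO(2M+\kappa)$ that must hold uniformly in $M$. We are given a non-negative polynomial $P$ in the traces, of total frequency at most $\sigma$. It is at least $1$ whenever $1$ is an eigenvalue of multiplicity at least $r$. We need a lower bound for its mean. The difficulty is that the degree of $P$ in the traces of low frequency is unbounded as $M\to\infty$.

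We join each typical characteristic polynomial to one with an $r$-fold root at $1$ by a polynomial path $t\mapsto\Lambda_t$. The path fixes \emph{exactly} all traces of frequency below about $1/r$. It is arranged so that $P(\Lambda_t)$ has degree about $\sigma r$ in $t$.

For $t$ up to about $r^{-1/2}$, the roots of $\Lambda_t$ stay on the unit circle, and their law is at most $e^{O(r)}$ times Haar measure. For larger $t<1$ they may leave the circle. Extrapolating a polynomial of degree $\sigma r$ from $[0,r^{-1/2}]$ to $t=1$ costs $r^{\sigma r/2}e^{O(r)}$, which gives the exponent.

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:reduction} we prove Theorem \ref{thm:upper}, and we deduce Theorem \ref{thm:lower} from the existence of the paths. Section \ref{sec:paths} constructs the paths. Corollary \ref{cor:forms} is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

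\subsection{Notations and Conventions}

We put $e(x)=e^{2\pi ix}$ and $\wh f(\xi)=\int f(x)e(-x\xi)\,dx$. The \emph{spectrum} of $f$ is the support of $\wh f$.

\begin{enumerate}
\item We fix $\sigma>0$ and $0<\ep<1/10$. The integer $r$ is large in terms of these, $M$ is large in terms of $r$, and $N=2M$.
\item Implied constants, and the positive constants $c$ and $C$, may depend on $\sigma$ and $\ep$ but never on $r$ or $M$. They may change from line to line.
\item We write $\dist x$ for the distance from $x\in\C$ to $N\Z$.
\item We use the parameters
\[
L=\sqrt r,\quad W=r^6,\quad R=\frac r{1-2\ep},\quad \tau=r^{-1/2-\ep},\quad \Delta_j=\log^2(r+j),\quad \Delta=\Delta_W.
\]
\item We put $\omega(x)=\exp\sqrt{|x|/r}$ and $\|f\|=\sup_{x\in\R}\omega(x)|f(x)|$. Note that $\omega(x+y)\le\omega(x)\omega(y)$ and $\sum_{j\ge1}\omega(j)^{-c}\ll r$.
\end{enumerate}

\subsection{Analytic Preliminaries}

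Call an entire function $f$ \emph{rapid} if it is real on $\R$, has compact spectrum, and satisfies
\[
|f(z)|\ll\exp\big(C|\im z|-c|\re z|^{2/3}\big).
\]
Fourier transforms of real even cutoffs in the Gevrey class $3/2$ are rapid; see \cite[\S1.3]{Ho} for such cutoffs.

Fix an even rapid $K$ with $\wh K=1$ on $[-1,1]$ and spectrum in $[-2,2]$. Put $K_\lambda(x)=\lambda^{-1}K(x/\lambda)$. For $\frac12\le\lambda\le r$, convolution with $K_\lambda$ preserves bounds of the form $|f|\ll A\omega^{-c}$. If such an $f$ has spectrum in $[-1/\lambda,1/\lambda]$, then $f=K_\lambda*f$, and hence
\begin{equation}\label{eq:bern}
|f(z)|+\lambda|f'(z)|\ll A\,\omega(\re z)^{-c}\qquad(|\im z|\ll\lambda).
\end{equation}

The next lemma describes how the surrounding density must change to compensate for a large atom. It is a tapered form of the Dirac comb, which is the extremal measure in Fej\'er's problem.

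\begin{lem}\label{lem:h}
There is an even rapid function $h$ with $h\le1-\ep/2$ on $\R$ and $\wh h(\xi)=1$ for $|\xi|\le1-2\ep$.
\end{lem}

\begin{proof}
Choose an even rapid $b$ with $0\le b\le1$, $b(0)=1$ and spectrum in $[-\ep,\ep]$. Put $T=(1-\ep)^{-1}$ and
\[
\nu=(1-\ep)b(x)\,dx-\sum_{n\ne0}b(nT)\delta_{nT}.
\]
Then $\delta_0-\nu=b\cdot(\sum_n\delta_{nT}-T^{-1}dx)$. By Poisson summation, $\wh\nu=1$ for $|\xi|\le1-2\ep$.

Let $b_\eta$ be the probability density proportional to $b(x/\eta)$, and put $h=\nu*b_\eta+K*(\nu-\nu*b_\eta)$. Then $\wh h=\wh\nu$ on $[-1,1]$. The first summand is at most $1-\ep$. The second tends to $0$ uniformly as $\eta\to0$, so a small $\eta$ suffices.
\end{proof}

We put
\begin{equation}\label{eq:H}
\rho_0(x)=1-h(x/r),\qquad H(x)=\frac r2\sgn x-\int_0^xh(s/r)\,ds.
\end{equation}
Thus $\rho_0\ge\ep/2$ and $H'=r\delta_0+\rho_0-1$. The function $H$ is odd, and
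\begin{equation}\label{eq:Hprop}
|H(x)|\ll r\exp\big(-c|x/r|^{2/3}\big),\qquad \wh H(\xi)=0\quad\text{for }|\xi|\le1/R.
\end{equation}

\subsection{Random Matrix Preliminaries}

Write the non-trivial eigenvalues of $U\in\SO(2M+\kappa)$ as $e(\pm x_j/N)$, where $X=(x_j)$ lies in
\[
\cC=\{0\le x_1\le\dots\le x_M\le M\}.
\]
Put $\mathsf s(x)=\sin(\pi x/N)$. Under Haar measure, $X$ has probability density
\begin{equation}\label{eq:weyl}
w(X)=\text{const}\cdot\prod_{i<j}\mathsf s(x_i-x_j)^2\,\mathsf s(x_i+x_j)^2\prod_j\mathsf s(x_j)^{2\kappa}.
\end{equation}
Let $\Xi_X$ be the $N$-periodization of $\kappa\delta_0+\sum_j(\delta_{x_j}+\delta_{-x_j})$.

For $Y\in\C^M$, let $d_j(Y)$ be the distance modulo $N$ from $y_j$ to the nearest of the points $-y_j$ and $\pm y_i$ with $i\ne j$. Call $Y$ \emph{separated} if $d_j(Y)\ge(r+j)^{-3}$ whenever $y_j\ne0$.

\begin{lem}\label{lem:typ}
Let $\cG$ be the set of $X\in\cC$ with $|x_j-j|<\Delta_j$ and $d_j(X)>(r+j)^{-2}$ for all $j$. Then $\PP(\cG)\ge3/4$.
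\end{lem}

\begin{proof}
The $x_j$ are determinantal on $[0,M]$. The kernel $k$ is a projection, given by a sum or difference of two Dirichlet kernels \cite[Ch.~5]{KS}. It satisfies
\[
k(x,y)\ll\frac1{1+|x-y|},\qquad k(x,x)=1+O\Big(\frac1{1+x}+\frac1{1+M-x}\Big).
\]
Hence $\#\{j:x_j\le y\}$ has mean $y+O(\log(2+y))$ and variance $\int_0^y\int_y^Mk^2\ll\log(2+y)$. It is a sum of independent Bernoulli variables \cite{HKPV}. By Bernstein's inequality, it differs from $y$ by more than $\Delta_y/4$ with probability at most $2e^{-c\Delta_y}$. Summing over integers $y$ gives the first condition with probability $1-o(1)$ as $r\to\infty$.

Suppose that the first condition holds and the second fails. Then, for some integer $y$, a point of $[y,y+1]$ lies within $C(r+y)^{-2}$ of another point, of $0$, or of $M$. The one- and two-point densities are bounded, so this has probability $\ll\sum_y(r+y)^{-2}\ll1/r$.
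\end{proof}

\begin{lem}\label{lem:subg}
Fix a real $\phi\in\mathcal S_{ec}$, and put $\phi_\lambda(x)=\phi(x/\lambda)$. For all $\lambda\ge1$ and $n\ge1$,
\[
\E\big|\Xi^\pm(\phi_\lambda)-\lambda\wh\phi(0)\big|^n\le(C_\phi n)^{n/2}.
\]
\end{lem}

\begin{proof}
Let $f(\theta)=\sum f_ke^{ik\theta}$ be a real even trigonometric polynomial, and let $T_m(e^f)$ be its $m\times m$ Toeplitz determinant. We use two standard facts.

First, $T_m(e^f)\le\exp(mf_0+\sum_{k\ge1}kf_k^2)$, because the convergence in the strong Szeg\H o theorem is monotone \cite[Ch.~6]{Si}. Second, $T_m(e^f)$ is the product of the means of $\exp\sum_jf(\theta_j)$ over the two components of $\mathrm O(m+1)$. Here $\theta_j$ runs over the non-trivial eigenangles in $[0,\pi]$; see \cite{BR}.

Take $m+1=2M+\kappa$. On either component, $\sum_jf(\theta_j)$ has mean $Mf_0+O(\sum|f_k|)$. Jensen's inequality on the component of determinant $-1$ therefore gives
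\[
\E_{\SO(2M+\kappa)}\exp\Big(\sum_jf(\theta_j)-Mf_0\Big)\le\exp\Big(C\sum_k|f_k|+\sum_{k\ge1}kf_k^2\Big).
\]
Take $f_k=2s\wh{\phi_\lambda}(k/N)/N$ with $s\in\R$, and let $M\to\infty$. We obtain
\[
\E\exp\big(s(\Xi^\pm(\phi_\lambda)-\lambda\wh\phi(0))\big)\le\exp\big(C_\phi(|s|+s^2)\big).
\]
The choices $s=\pm\sqrt n$ prove the lemma.
\end{proof}

\subsection{Characteristic polynomials and counting functions}

Let $\cP$ be the set of complex polynomials $\Lambda$ with $\Lambda(0)=1$ and $z^N\Lambda(1/z)=\Lambda(z)$. Define $p_k(\Lambda)$ by $\Lambda=\exp(-\sum_{k\ge1}p_kz^k/k)$. For $Y\in\C^M$ put
\[
\Lambda_Y(z)=\prod_j\big(1-ze(y_j/N)\big)\big(1-ze(-y_j/N)\big)\in\cP.
\]
Let $\cA$ be the real span of $1$ and the products $p_{k_1}\cdots p_{k_n}$ with $k_1+\dots+k_n\le\sigma N$. For $P\in\cA$ we write $P(X)$ for $P(\Lambda_X)$.

For an odd integrable function $S$ with spectrum in $[-2,2]$, put
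\[
\eta_S(z)=-\frac{2\pi i}N\sum_{k\ge1}\wh S(k/N)z^k.
\]
When the points move from $X$ to $Y$, the smoothed counting function changes by
\begin{equation}\label{eq:S}
S_{X,Y}(x)=-\sum_j\int_{x_j}^{y_j}\big(K(x-s)-K(x+s)\big)\,ds.
\end{equation}
For $|\xi|\le1$ we have $2\pi i\xi\wh S_{X,Y}(\xi)=2\sum_j(\cos2\pi\xi y_j-\cos2\pi\xi x_j)$. Therefore
\begin{equation}\label{eq:move}
\Lambda_Y\equiv\Lambda_X\exp\eta_{S_{X,Y}}\pmod{z^N}.
\end{equation}

Finally, fix a real function $\chi$ of Gevrey class $3/2$ with $\chi(\xi)+\chi(1-\xi)=1$ and $\chi=1$ on $(-\infty,\frac12-\ep]$. For a power series with constant term $1$, put
\[
\Sym\Big(\sum_kc_kz^k\Big)=\sum_k\chi(k/N)c_k(z^k+z^{N-k})\in\cP.
\]
This depends only on the series modulo $z^N$, and it fixes every element of $\cP$.

\section{Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:paths}}\label{sec:reduction}

\subsection{The upper bound}

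\begin{proof}[Proof of Theorem \ref{thm:upper}]
By smoothing the Fej\'er kernel, choose $\phi\in\mathcal S_{ec}$ with $\phi\ge0$, $\phi(0)=1$, spectrum in $[-1,1]$ and $\wh\phi(0)\le1+\ep$. Put $\lambda=(1-2\ep)r$, and let $n$ be the largest even integer less than $\sigma\lambda$.

If $\Xi([-\alpha,\alpha])\ge r$ and $r$ is large, then $\Xi(\phi_\lambda)-\lambda\wh\phi(0)\ge\ep r/2$. The first $n$ moments of $\Xi(\phi_\lambda)$ equal those of $\Xi^\pm(\phi_\lambda)$. By Lemma \ref{lem:subg} and Markov's inequality, the probability in question is at most
\begin{equation}\label{eq:markov}
(C_\phi n)^{n/2}(\ep r/2)^{-n}=r^{-(1-2\ep)\sigma r/2}e^{O(r)}.
\end{equation}
Since $\ep$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Extrapolation along polynomial paths}

Put $R'=R(1+2\ep)/(1-2\ep)$. The following proposition is proved in Section \ref{sec:paths}.

\begin{prop}\label{prop:paths}
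For $X\in\cG$ there are polynomials $\Lambda_{X,t}\in\cP$, indexed by $t\in\R$, with the following properties.
\begin{enumerate}
\item[(i)] The coefficient of $z^k$ in $\Lambda_{X,t}$ is a polynomial in $t$ of degree at most $kR'/N$.
\item[(ii)] We have $\Lambda_{X,1}=\Lambda_{X^\sharp}$ for some $X^\sharp\in\cC$ with at least $r/2$ entries equal to $0$.
\item[(iii)] For $0\le t\le\tau$ we have $\Lambda_{X,t}=\Lambda_{Z_t(X)}$ with $Z_t(X)\in\cC$. There is a set $\cG_t\subset\cG$ with $\PP(\cG\setminus\cG_t)\le e^{-r}$ such that, for all measurable $F\ge0$,
\[
\int_{\cG_t}F(Z_t(X))w(X)\,dX\le e^{Cr}\int_\cC F(X)w(X)\,dX.
\]
\end{enumerate}
\end{prop}

Let $\cC_r$ be the compact set of $X\in\cC$ with at least $r/2$ entries equal to $0$.

\begin{lem}\label{lem:mean}
Suppose that $P\in\cA$ satisfies $P\ge0$ on $\cC$ and $P\ge1$ on $\cC_r$. Then its Haar mean satisfies $\E P\ge\beta$, where $\beta=\tau^{\sigma R'}e^{-Cr}$.
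\end{lem}

\begin{proof}
Give the coefficient of $z^i$ the weight $i$. Then $p_k$ is a polynomial of weight $k$ in the coefficients. By (i), the function $f_X(t)=P(\Lambda_{X,t})$ is a polynomial of degree at most $d=\lfloor\sigma R'\rfloor$. By (ii), $f_X(1)\ge1$.

Put $t_i=i\tau/d$ for $0\le i\le d$. Lagrange interpolation gives
\[
1\le f_X(1)\le\sum_{i=0}^d\frac{(d/\tau)^d}{i!\,(d-i)!}|f_X(t_i)|\le\Big(\frac{2e}\tau\Big)^d\sum_{i=0}^dP(Z_{t_i}(X)).
\]
The set $\bigcap_i\cG_{t_i}$ has probability at least $1/2$. Integrate over it and apply (iii).
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:lower}}

We first find a probability measure $\mu_M$ on $\cC$ such that
\begin{equation}\label{eq:mu}
\mu_M(\cC_r)\ge\beta,\qquad\int P\,d\mu_M=\E P\quad\text{for all }P\in\cA.
\end{equation}
This is the usual duality for moment problems. The probability measures with $\mu(\cC_r)\ge\beta$ define a compact convex set of functionals on the finite-dimensional space $\cA$. If the Haar functional were outside this set, some $P\in\cA$ would satisfy
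\[
\E P<\beta\min_{\cC_r}P+(1-\beta)\min_\cC P.
\]
Subtract a constant so that $\min_\cC P=0$. Then $\min_{\cC_r}P>0$, and we rescale to make it $1$. This contradicts Lemma \ref{lem:mean}, so $\mu_M$ exists.

By Poisson summation,
\[
\Xi_X(\phi)=\frac1N\sum_{k\in\Z}\wh\phi(k/N)\big(p_{|k|}(X)+\kappa\big),\qquad p_0=N.
\]
So every product in \eqref{eq:adm}, evaluated at $\Xi_X$, belongs to $\cA$. It therefore has the same mean under $\mu_M$ as under Haar measure.

We now let $M\to\infty$. Given $n$, choose an even $\psi$ with $\psi(x)\asymp_n(1+x^2)^{-1}$ and spectrum in $[-\sigma/2n,\sigma/2n]$. For example, convolve $(1+x^2)^{-1}$ with a dilate of the function $b$ above. Then $\Xi_X(\psi)^{2n}\in\cA$. Its Haar mean is $O_n(1)$, because the correlation functions are bounded. By \eqref{eq:mu}, so is its mean under $\mu_M$.

It follows that the laws of $\Xi_X$ under $\mu_M$ are tight in the vague topology. Let $\Xi$ be a subsequential limit. It is a symmetric point process of the given sign. For Schwartz $\phi$ and $T\ge0$ we have
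\[
\int_{|x|\ge T}|\phi|\,d\Xi_X\ll_{\phi,n}(1+T)^{-1}\Xi_X(\psi).
\]
Hence the products $\prod_{i\le n}\Xi_X(\phi_i)$ converge in law and are bounded in $L^2$. Their means converge, so $\Xi$ is $\sigma$-admissible. The event $\Xi(\{0\})\ge r$ is vaguely closed, so
\[
\PP(\Xi(\{0\})\ge r)\ge\beta=r^{-(\frac12+\ep)\sigma R'}e^{-Cr}.
\]

Let $\ep$ tend to $0$ sufficiently slowly with $r$. For each large $r$ we obtain an admissible process in which this probability is at least $r^{-(\sigma/2+o(1))r}$. Their mixture, with weights proportional to $2^{-r}$, is admissible and proves Theorem \ref{thm:lower}. \qed

\section{Proof of Proposition \ref{prop:paths}}\label{sec:paths}

We need two tools. Lemma \ref{lem:fix} moves finitely many points so as to produce a prescribed change at frequencies up to $1/L$, with a very small error. Lemma \ref{lem:exact} removes such an error exactly. We apply both, first to construct $X^\sharp$ and then to construct the path.

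\subsection{Prescribing the low frequencies approximately}

Let $\cB$ be the Banach space of odd complex functions $u$ with spectrum in $[-2/L,2/L]$ and $\|u\|<\infty$.

\begin{lem}\label{lem:fix}
There is $c_0=c_0(\ep)>0$ with the following property. Let $\rho$ be $1$ or $\rho_0$, and let $V\ge W/2$. Let $I_j\subset[0,V]$ be finitely many intervals with disjoint interiors and $\int_{I_j}\rho=1$. Suppose that they cover $[0,V]$ apart from a set of measure at most $c_0L$. Let $y_j\in\C$ satisfy $|y_j-s|\le c_0L$ for $s\in I_j$. Let $D\in\cB$ satisfy $\|D\|\le c_0L$.

Then there is $u\in\cB$ with $\|u\|\le2\|D\|$ such that the points $y_j'=y_j+u(y_j)/\rho(y_j)$ satisfy
\begin{equation}\label{eq:fix}
\wh S_{Y,Y'}(\xi)=\wh D(\xi)+\wh E(\xi)\quad(|\xi|\le1/L),\qquad\text{where }|E|\le e^{-r^2}\omega^{-1/2}.
\end{equation}
The function $u$ depends holomorphically on $(Y,D)$, and it is real when they are.
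\end{lem}

\begin{proof}
On the ball $\|u\|\le2c_0L$ in $\cB$, define
\begin{equation}\label{eq:Phi}
\Phi(u)=-D+K_L*(u\mathbf 1_{[-V,V]})+K_L*S_{Y,Y'},
\end{equation}
where $Y'$ is determined by $u$ as in the statement. Put $k_x(s)=K_L(x-s)-K_L(x+s)$. Since $K_L*K=K_L$, the derivative of $\Phi$ is
\[
(\Phi'(u)v)(x)=\int_0^Vk_x(s)v(s)\,ds-\sum_jk_x(y_j')\frac{v(y_j)}{\rho(y_j)}.
\]
The interval $I_j$ and the $j$th summand together contribute
\[
\int_{I_j}\Big(k_x(s)\frac{v(s)}{\rho(s)}-k_x(y_j')\frac{v(y_j)}{\rho(y_j)}\Big)\rho(s)\,ds.
\]
Both $y_j$ and $y_j'$ are within $O(c_0L)$ of $s$. Near the real axis we have $\rho\asymp1$ and $\rho'\ll1/r$. By \eqref{eq:bern}, the integrand is
\[
\ll c_0\,\frac{\|v\|}{\omega(s)}\cdot\frac1L\exp\Big(-c\Big|\frac{|x|-s}L\Big|^{2/3}\Big).
\]
The sum over $j$ is therefore $O(c_0\|v\|/\omega(x))$. The uncovered part of $[0,V]$ satisfies the same bound. So $\Phi'$ has norm at most $1/2$ if $c_0$ is small.

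Since $\Phi(0)=-D$, there is a unique fixed point $u$ in the ball, and $\|u\|\le2\|D\|$. It is the uniform limit of the iterates of $\Phi$ at $0$, which gives the last assertion.

Taking Fourier transforms in $u=\Phi(u)$ gives \eqref{eq:fix} with $E=u\mathbf 1_{|x|>V}$. The bound on $E$ holds because $\log\omega(V)\gg r^{5/2}$.
\end{proof}

\subsection{Prescribing the low frequencies exactly}

\begin{lem}\label{lem:exact}
Let $0\le\ell\le a\ll r$ and $B\ge(a+\log^2r)\log^2r$. Let $Y\in\C^M$ be separated, with $y_j=0$ precisely for $j\le\ell$. Suppose that
\[
|\im y_j|\le1,\qquad|y_j-j|\le a+2\Delta_j.
\]
Let $E$ be odd, with spectrum in $[-2,2]$ and $|E|\ll e^{-B}\omega^{-c}$. Then there is $Y'\in\C^M$ with $y_j'=0$ for $j\le\ell$ such that
\[
|y_j'-y_j|\le e^{-B/2}\omega(j)^{-c},\qquad\Lambda_{Y'}\equiv\Lambda_Y\exp\eta_E\pmod{z^{\lfloor N/4\rfloor}}.
\]
If $\ell=0$, then $\Lambda_{Y'}=\Sym(\Lambda_Y\exp\eta_E)$. The vector $Y'$ depends holomorphically on $(Y,E)$, and it is real when they are.
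\end{lem}

\begin{proof}
Put $z=e(x/N)$, so that $\mathsf s(x)^2=-(1-z)^2/4z$. Let $A=\mathsf s^{-2\ell}\Lambda_Y$. As a function of $x$,
\[
A(x)=A(0)e(x/2)Q(x),\qquad Q(x)=\prod_{j>\ell}\Big(1-\frac{\mathsf s(x)^2}{\mathsf s(y_j)^2}\Big)=\prod_{j>\ell}\frac{\mathsf s(y_j-x)\,\mathsf s(y_j+x)}{\mathsf s(y_j)^2}.
\]

\emph{Step 1: the size of $Q$.} Let $|\re x|\le M$ and $|\im x|\le3$. Put $T=r+|x|$ and $b=a+\log^2T$. We claim that
\begin{equation}\label{eq:Q}
\log|Q(x)|\le Cb\log T,
\end{equation}
and that $\log|Q(x)|\ge-Cb\log T$ if $\dist{x\pm y_j}\ge T^{-5}$ for all $j>\ell$.

Compare $Q(x)$, factor by factor, with
\[
\prod_{j=1}^M\Big(1-\frac{\mathsf s(x+5i)^2}{\mathsf s(j-\frac12)^2}\Big)=\cos\pi(x+5i),
\]
which has modulus $\asymp1$. Each of its first $\ell$ factors has modulus $T^{O(1)}$.

For $\ell<j\le CT$, use $|\mathsf s(y)|\asymp\dist y/N$ and $\mathsf s'(y)/\mathsf s(y)\ll1/\dist y$. When $\dist{j\pm x}\ge Cb$, the factor $\mathsf s(y_j\pm x)$ and its counterpart have logarithms differing by $O(b/\dist{j\pm x})$. These errors sum to $O(b\log T)$. Each of the $O(b)$ remaining factors contributes at most $O(\log T)$. Under the extra hypothesis on $x$, each also contributes at least $-O(\log T)$. The denominators are treated in the same way, since $Y$ is separated.

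For $j>CT$, the logarithms of the two full factors differ by $O(T/j^2+T^2(a+\Delta_j)/j^3)$. These errors sum to $O(b)$, which proves the claim.

By considering $|x|\le r^{10}$ and $|x|>r^{10}$ separately, we see that for any fixed $c'>0$ and large $r$,
\begin{equation}\label{eq:dom}
\exp(Cb\log T)\le e^{B/8}\omega(x)^{c'}.
\end{equation}

\emph{Step 2: the new polynomial.} Write $\eta=\eta_E$ and $\eta^*(z)=\eta(1/z)$. Let $\Pi$ be the operator that multiplies $z^k$ by $\chi(k/N)$. Put
\begin{equation}\label{eq:At}
\tilde A=\Pi(Ae^\eta)+(1-\Pi)(Ae^{\eta^*})=Ae^{\eta^*}+\Pi\big(A(e^\eta-e^{\eta^*})\big).
\end{equation}
The first expression shows that $\tilde A$ involves only the powers $z^k$ with $\ell\le k\le N-\ell$, and that $z^N\tilde A(1/z)=\tilde A(z)$. Thus $\mathsf s^{2\ell}\tilde A$ belongs to $\cP$ and is congruent to $\Lambda_Ye^\eta$ modulo $z^{\lfloor N/4\rfloor}$. When $\ell=0$ it equals $\Sym(\Lambda_Ye^\eta)$.

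\emph{Step 3: its roots.} For $|\im x|\le3$ we have $\eta,\eta^*\ll\int|E|\ll1$. Since $\wh E$ is odd, Poisson summation and \eqref{eq:bern} give
\[
\eta-\eta^*=-2\pi i\sum_{n\in\Z}E(x+nN)\ll e^{-B}\omega(\dist x)^{-c}.
\]
Moreover $\Pi f(x)=\int_\R k(y)f(x-y+i)\,dy$, where $\wh k(\xi)=\chi(\xi)e^{2\pi\xi}$. One integration by parts expresses $k$ through the compactly supported Gevrey function $\chi'$. It gives $k(y)\ll\exp(-c|y|^{2/3})$.

By \eqref{eq:Q}, \eqref{eq:dom} and \eqref{eq:At}, there is therefore $c_1>0$ such that
\[
|\tilde Ae^{-\eta^*}-A|\ll|A(0)|e^{-7B/8}\omega(\dist x)^{-c_1}\qquad(|\im x|\le2).
\]

Let $j>\ell$. The function $Q(x)/(x-y_j)$ has no zero in the disc $|x-y_j|\le(r+j)^{-4}$. Apply the lower bound of Step 1 on the boundary, and then the minimum principle. Throughout the disc we get
\[
|A(x)|\gg|A(0)|\,|x-y_j|\,e^{-B/8}\omega(j)^{-c_1/4}.
\]
By Rouch\'e's theorem, $\tilde A$ has exactly one zero $y_j'$ within $e^{-B/2}\omega(j)^{-c_1/2}$ of $y_j$. The points $\pm y_j'$ account for all $N-2\ell$ zeros of $\tilde A$ modulo $N$. Hence $\mathsf s^{2\ell}\tilde A=\Lambda_{Y'}$.

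These zeros are simple, so they vary holomorphically. For real data the zero set is stable under conjugation. The unique zero in a disc with real center is then real.
\end{proof}

\subsection{The endpoint}\label{sec:end}

Put $\varrho_j=\max(W,j)^{-3}$. For $X_0\in\cG$, let $\mathcal U(X_0)$ be the complex polydisc with center $X_0$ and radii $\varrho_j$. We carry out the construction holomorphically on these polydiscs, so that Cauchy's estimate will control its derivatives.

The function $G(y)=r/2+\int_0^y\rho_0$ is entire, and it equals $y+H(y)$ for $y>0$. We have $\re G'\ge\ep/4$ on a horizontal strip of width $\gg r$. So the inverse $g$ of $G$ is holomorphic on such a strip, and $|g'|\asymp1$ there.

Put $\ell=\lceil r/2+3\Delta\rceil$. For complex $X$ with $|x_j-j|\le2\Delta$ for $j\le W$, define
\[
y_j^0=0\quad(j\le\ell),\qquad y_j^0=g(x_j)\quad(\ell<j\le W),\qquad y_j^0=x_j\quad(j>W).
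\]

\begin{lem}\label{lem:mismatch}
The function $D^0=K_L*(H-S_{X,Y^0})$ satisfies $\|D^0\|\ll r^{1/4}$.
\end{lem}

\begin{proof}
Put $g_+=\max(g,0)$. With $k_x$ as above, Fubini's theorem and \eqref{eq:S} give
\[
K_L*H(x)=-\int_0^\infty\!\int_s^{g_+(s)}k_x(y)\,dy\,ds,\qquad K_L*S_{X,Y^0}(x)=-\sum_{j\le W}\int_{x_j}^{y_j^0}k_x(y)\,dy.
\]
Compare the $j$th summand with the range $j-1\le s\le j$. The lower endpoints differ by $O(\Delta)$. The upper endpoints agree for $j\le r/2$, and they differ by $O(\Delta)$ otherwise. The kernel $k_x$ is dominated, on scale $L$, by a function of bounded integral, and $g'\asymp1$. The range $s>W$ is negligible by \eqref{eq:Hprop}. Hence $D^0\ll\Delta$.

By \eqref{eq:Hprop}, we also have $y_j^0-x_j\ll r\exp(-c(j/r)^{2/3})$. Estimating each of the two functions separately gives $D^0(x)\ll r^2\exp(-c|x/r|^{2/3})$. The geometric mean of the two bounds, with weights $\frac{19}{20}$ and $\frac1{20}$, proves the lemma.
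\end{proof}

Apply Lemma \ref{lem:fix} to the points $y_j^0$ with $\ell<j\le W$. Take $\rho=\rho_0$, $I_j=g([j-1,j])$, $V=g(W)$ and $D=D^0$. The uncovered set is $[0,g(\ell)]$, which has length $O(\Delta)$. Leave the other points fixed, and call the result $Y^1$. Then
\begin{equation}\label{eq:Y1}
|y_j^1-x_j|\ll r\,\omega(j)^{-c},\qquad E^1:=K_{2L}*(H-S_{X,Y^1})\ll e^{-r^2}\omega^{-c}.
\end{equation}

We check that $Y^1$ is separated. Suppose first that $X\in\cG$. The map $y\mapsto y+u(y)/\rho_0(y)$ is odd and has derivative $1+O(r^{-1/4})$, and $g'\asymp1$. Also $y^0_{\ell+1}\gg\Delta$, and the displacement at $j=W$ is far smaller than $W^{-2}$. So $Y^1\in\cC$, and $d_j(Y^1)\gg(r+j)^{-2}$ for $j>\ell$.

Now let $X\in\mathcal U(X_0)$. Apply Cauchy's estimate to \eqref{eq:Y1} on polydiscs of radius $1$. For $j\le W$, it shows that $y_j^1$ differs from its value at $X_0$ by $O(rW^{-3})$. For $j>W$ the difference is at most $j^{-3}$. Thus $Y^1$ is separated and $|\im y_j^1|\le1$.

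We may therefore apply Lemma \ref{lem:exact} to $Y^1$ and $E^1$, with $a\asymp r$ and $B=r^2$. Call the result $X^\sharp$, and put $S^\sharp=S_{X,X^\sharp}$. These are holomorphic in $X\in\mathcal U(X_0)$, and $X^\sharp\in\cC_r$ for $X\in\cG$.

The function $S_{X,Y^1}+E^1$ has the same Fourier transform as $H$ on $|\xi|\le1/2L$. By \eqref{eq:move}, and by \eqref{eq:Y1} for the size,
\begin{equation}\label{eq:sharp}
\wh{S^\sharp}(k/N)=\wh H(k/N)\quad(1\le k\le N/2L),\qquad|S^\sharp|\ll r^2\omega^{-c}.
\end{equation}

\subsection{The path: proof of (i) and (ii)}

Put
\[
H_1=K_{r/2}*H,\qquad H_2=H-H_1,\qquad H^{(t)}=tH_1+t^2H_2.
\]
Both $H_1$ and $H_2$ have norm $O(r)$. The transform $\wh H_1$ vanishes for $|\xi|\le1/R$, and $\wh H_2$ vanishes for $|\xi|\le2/r$.

Let $\tau_0=c_2/L$, with $c_2>0$ small. Let $t\in\C$ with $|t|\le\tau_0$, and suppose that $|x_j-j|\le c_0L/2$ for $j\le W$. Apply Lemma \ref{lem:fix} to $x_1,\dots,x_W$, with $\rho=1$, $I_j=[j-1,j]$, $V=W$ and $D=K_L*H^{(t)}$. We obtain a function $u$ and a configuration
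\begin{equation}\label{eq:flow}
Y(t)=X+v,\qquad v_j=u(x_j)\mathbf 1_{j\le W}\ll\frac{r|t|}{\omega(j)}.
\end{equation}

The function $S_t^\flat=S_{X,Y(t)}$ is holomorphic in $t$ and $X$. All imaginary parts in \eqref{eq:S} are $O(L)$, so
\begin{equation}\label{eq:flat}
|S_t^\flat|\ll e^{CL}\omega^{-c}\qquad(|t|\le\tau_0).
\end{equation}
Put $m=\lfloor L/4\rfloor$. Let $T_t$ be the Taylor polynomial of $S_t^\flat$ at $t=0$, of degree $m-1$. For $X\in\mathcal U(X_0)$ and all $t$, define
\begin{align}
F_t&=T_t+t^m(S^\sharp-T_1),\notag\\
S_t&=K_{4L}*H^{(t)}+F_t-K_{4L}*F_t,\label{eq:path}\\
\Lambda_{X,t}&=\Sym(\Lambda_X\exp\eta_{S_t}).\notag
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:paths}(i)]
Regard $\wh S_t(\xi)$ as a polynomial in $t$. It is zero for $0\le\xi\le1/R$. Its degree is at most $1$ for $\xi\le2/r$, at most $2$ for $\xi\le1/4L$, and at most $m\le R/4L$ for all $\xi$. So its degree is always at most $\xi R$.

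It follows that the coefficient $c_k$ of $z^k$ in $\Lambda_X\exp\eta_{S_t}$ has degree at most $kR/N$. The coefficient of $z^k$ in $\Lambda_{X,t}$ is $\chi(k/N)c_k+\chi(1-k/N)c_{N-k}$. The second term vanishes unless $N-k\le k(1+2\ep)/(1-2\ep)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}(ii)]
We have $F_1=S^\sharp$, and $K_{4L}$ has spectrum in $[-1/2L,1/2L]$. By \eqref{eq:sharp}, $\wh S_1(k/N)=\wh{S^\sharp}(k/N)$ for all $k\ge1$. Now \eqref{eq:move} gives $\Lambda_{X,1}=\Sym\Lambda_{X^\sharp}=\Lambda_{X^\sharp}$.
\end{proof}

\subsection{The change of variables: proof of (iii)}

Fix $0\le t\le\tau$.

\begin{lem}\label{lem:Z}
For $X\in\mathcal U(X_0)$ we have $\Lambda_{X,t}=\Lambda_Z$, where $Z=Z_t(X)$ is holomorphic in $X$ and
\begin{equation}\label{eq:Z}
|z_j-y_j(t)|\le\theta_j:=e^{-L/2}\omega(j)^{-c}.
\end{equation}
If $X\in\cG$, then $Z\in\cC$.
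\end{lem}

\begin{proof}
By \eqref{eq:path}, the difference $E_t=S_t-S_t^\flat$ is
\[
E_t=K_{4L}*(H^{(t)}-S_t^\flat)+(F_t-S_t^\flat)-K_{4L}*(F_t-S_t^\flat).
\]
The first term is $O(e^{-r^2}\omega^{-c})$ by \eqref{eq:fix}. By \eqref{eq:sharp}, \eqref{eq:flat} and Cauchy's estimate in $t$, each of $T_t-S_t^\flat$, $t^mT_1$ and $t^mS^\sharp$ is
\[
\ll e^{CL}(\tau/\tau_0)^m\omega^{-c}\ll e^{CL}r^{-\ep m}\omega^{-c}.
\]
Hence $|E_t|\ll e^{-L}\omega^{-c}$.

Next apply Cauchy's estimate to \eqref{eq:flow} on polydiscs of radius $\gg L$. Whenever $|x_j-j|\le2\Delta$ for $j\le W$, it gives
\begin{equation}\label{eq:rows}
\sum_j\Big|\frac{\partial v_i}{\partial x_j}\Big|\ll\frac{r\tau}{L\omega(i)}=\frac{r^{-\ep}}{\omega(i)}.
\end{equation}
For $X\in\cG$, the function $u$ is real and odd, $u'\ll r^{-\ep}$, and $u(x_W)$ is negligible. So $X\pm v\in\cC$ and $d_j(X\pm v)\gg(r+j)^{-2}$. By \eqref{eq:rows}, $Y(t)$ remains separated on $\mathcal U(X_0)$, with imaginary parts at most $1$.

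By \eqref{eq:move}, $\Lambda_{X,t}=\Sym(\Lambda_{Y(t)}\exp\eta_{E_t})$. Apply Lemma \ref{lem:exact} with $\ell=0$, $a\asymp r^{1/2-\ep}$ and $B=L$.
\end{proof}

\begin{lem}\label{lem:jac}
The maps $X\mapsto X-v$ and $X\mapsto Z_t(X)$ are injective on $\cG$. Their Jacobians are at least $e^{-Cr}$.
\end{lem}

\begin{proof}
Suppose that a matrix $J$ has absolute row sums $a_i\le1/2$. Then $|\operatorname{tr}J^n|\le2^{1-n}\sum a_i$, so
\begin{equation}\label{eq:det}
|\log\det(I+J)|\le2\sum_ia_i.
\end{equation}
By \eqref{eq:rows}, $v$ is $\frac14$-Lipschitz in the sup norm on a convex set containing $\cG$. The row sums of its derivative total $O(r)$. This proves the lemma for $X-v$.

For $Z_t$, use the rescaled coordinates $x_j/\varrho_j$. They do not change the derivative of $v$, because $\varrho_j$ is constant for $j\le W$. By \eqref{eq:Z} and Cauchy's estimate, the derivative of $Z-Y(t)$ has $i$th row sum $O(\theta_i/\varrho_i)$ on the polydisc of half the radii. Since $\sum_i\theta_i/\varrho_i=o(1)$, the Jacobian bound follows from \eqref{eq:det}. Also, $Z_t(X)-X$ is $\frac12$-Lipschitz on that polydisc in the rescaled sup norm.

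Suppose that $Z_t(X)=Z_t(X')$ with $X,X'\in\cG$. By \eqref{eq:Z} and the Lipschitz bound for $v$, we have $|x_j-x_j'|\le4\theta_1$ for $j\le W$ and $|x_j-x_j'|\le2\theta_j$ for $j>W$. So $X'$ lies in the polydisc of half the radii about $X$, and hence $X'=X$.
\end{proof}

It remains to compare the densities. We use the two opposite displacements $\pm v$, as in Pfister's proof of the Mermin--Wagner theorem \cite{Pf}.

\begin{lem}\label{lem:energy}
For $X\in\cG$ we have $w(X+v)w(X-v)\ge e^{-Cr}w(X)^2$ and $w(Z_t(X))\asymp w(X+v)$.
\end{lem}

\begin{proof}
Put $a=r\tau$ and $u_0=-K_L*H^{(t)}$. Then $\|u_0\|\ll a$ and $\|u_0'\|\ll a/r+r\tau^2/L\ll1/L$. We first show that $u$ is close to $u_0$. By \eqref{eq:Phi},
\[
(\Phi(u_0)-u_0)(x)=\int_0^Wk_x(s)u_0(s)\,ds-\sum_{j\le W}\int_0^1k_x\big(x_j+\lambda u_0(x_j)\big)u_0(x_j)\,d\lambda.
\]
Replace the sum over the $x_j$ by an integral over $s\in[0,W]$. As in Lemma \ref{lem:fix}, the error has norm $O(\Delta a/L)$. The substitution $s'=s+\lambda u_0(s)$ then turns the second term into the first, with an error of norm $O(a\|u_0'\|+1)=O(1)$.

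Since $\Phi$ is a contraction, $\|u-u_0\|\ll\Delta$. Thus $u=u_1+u_2$, where $u_1=-tH_1$ and
\[
\|u_1\|+r\|u_1'\|\ll a,\qquad\|u_2\|+L\|u_2'\|\ll\Delta.
\]
For real $x$ and $y$, it follows that
\begin{equation}\label{eq:dq}
\Big|\frac{u(x)-u(y)}{x-y}\Big|\ll\Big(\frac1{\omega(x)}+\frac1{\omega(y)}\Big)\Big(\frac a{r+|x-y|}+\frac\Delta{L+|x-y|}\Big).
\end{equation}

Each factor of \eqref{eq:weyl} has the form $\mathsf s(d)^2$, with $d=x_i\pm x_j$ or $d=x_j$. The displacement $v$ changes $d$ by $\delta=v_i\pm v_j$ or $\delta=v_j$. We have
\[
\frac{\mathsf s(d+\delta)\,\mathsf s(d-\delta)}{\mathsf s(d)^2}=1-\frac{\mathsf s(\delta)^2}{\mathsf s(d)^2}.
\]
Only factors with an index at most $W$ change, and for these $\dist d\asymp|d|$. Since $X\in\cG$, replacing $v_j=0$ by $u(x_j)$ for $j>W$ has a negligible effect. By \eqref{eq:dq} and the oddness of $u$, each ratio $\delta/d$ is $o(1)$, and
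\[
\sum\frac{\delta^2}{d^2}\ll a^2+\frac{r\Delta^2}L\ll r.
\]
This proves the first assertion.

For the second, note that the configurations on the segment from $X+v$ to $Z_t(X)$ are real and separated. At such a configuration $Y$,
\[
\frac{\partial\log w}{\partial y_i}=4\sum_{j\ne i}\frac{\mathsf s(y_i)\,\mathsf s'(y_i)}{\mathsf s(y_i)^2-\mathsf s(y_j)^2}+2\kappa\frac{\mathsf s'(y_i)}{\mathsf s(y_i)}\ll(r+i)^4.
\]
Indeed, the last term and each term with $j\le C(r+i)$ are $O((r+i)^3)$, and the others are $O((r+i)/j^2)$. Since $\sum_i(r+i)^4\theta_i=o(1)$, the assertion follows from \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}(iii)]
Lemma \ref{lem:jac} gives $\int_\cG w(X-v)\,dX\le e^{C_1r}$ for some constant $C_1$. Let $\cG_t$ be the set of $X\in\cG$ with $w(X-v)\le e^{(C_1+1)r}w(X)$. Then $\PP(\cG\setminus\cG_t)\le e^{-r}$.

On $\cG_t$, Lemma \ref{lem:energy} gives $w(X)\le e^{Cr}w(Z_t(X))$. The required inequality now follows from the change of variables $X\mapsto Z_t(X)$ and Lemma \ref{lem:jac}.
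\end{proof}

This completes the proofs of Proposition \ref{prop:paths} and Theorem \ref{thm:main}.

\appendix

\section{Newforms of prime level: Proof of Corollary \ref{cor:forms}}\label{app}

We use two results, both valid under the hypotheses of the corollary. The averages are over $H_k^\pm(q)$, and $q\to\infty$ through the primes.
\begin{enumerate}
\item If $\supp\wh\phi\subset(-1,1)$, the mean of $D(f;\phi)$ tends to $\wh\phi(0)+\frac12\phi(0)=\E\,\Xi^\pm(\phi)$; see \cite{ILS}.
\item If $n\ge2$ and $\supp\wh\phi\subset(-\frac2n,\frac2n)$, the $n$th centered moment of $D(f;\phi)$ tends to that of $\Xi^\pm(\phi)$; see \cite[Theorem 1.1]{C+}.
\end{enumerate}

Choose $\phi$, $\lambda$ and $n$ as in the proof of Theorem \ref{thm:upper}, with $\sigma=2$. Then $1/\lambda<2/n$, so both results apply to $\phi_\lambda$. By Lemma \ref{lem:subg}, the limiting $n$th centered moment is at most $(C_\phi n)^{n/2}$.

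Under GRH every term of $D(f;\phi_\lambda)$ is non-negative. Suppose that $f$ has at least $r$ zeros with $|\tilde\gamma_f|\le\alpha$. If $r$, and then $q$, is large, $D(f;\phi_\lambda)$ exceeds its mean by at least $\ep r/2$. By Markov's inequality, the upper limit of the proportion of such $f$ is bounded by \eqref{eq:markov}. This is $r^{-(1-2\ep)r}e^{O(r)}$, and $\ep$ is arbitrary. \qed

\end{document}
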